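\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Leb{\operatorname{Leb}}
\def\conc{\operatorname{conc}}
\def\bb{\mathbf b}
\def\be{\mathbf e}
\def\bu{\mathbf u}
\def\bB{\mathbf B}

\title{Interval exchange transformations with prescribed partial rigidity rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The partial rigidity rate of a measure preserving system measures how large a proportion of every set can return to that set along one sequence of times. Katok's proof that interval exchange transformations are not mixing shows that an ergodic exchange of $d$ intervals has rate at least $(d+2)^{-2}$. We prove that every $\delta\in(0,1]$ is the rate of a minimal, uniquely ergodic and weakly mixing exchange of $O(\delta^{-1/2}\log(2/\delta))$ intervals. This determines the set of partial rigidity rates of interval exchanges, answering a question of Radi\'c, and shows that the exponent $2$ in Katok's bound is optimal.
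\end{abstract}

\maketitle

\section{Introduction}

Many systems of geometric origin fail to be mixing for the same reason: at infinitely many times, a definite part of the space comes back almost to where it started. This behavior is called partial rigidity and its study goes back to Friedman \cite{Friedman} and King \cite{King}. Interval exchange transformations are a basic example. Katok's proof that they are never mixing \cite{Katok} produces such returns, see also \cite{Ryzhikov}.

Given a measure preserving system $(X,\mu,T)$, a number $\delta>0$ is a \emph{constant of partial rigidity} if there are integers $0<n_1<n_2<\cdots$ with
\begin{equation}\label{eq rigid}
\liminf_{k\to\infty}\mu(A\cap T^{-n_k}A)\ge\delta\mu(A)\qquad\text{for all measurable }A\subset X.
\end{equation}
The supremum of these constants, or $0$ if there are none, is the \emph{partial rigidity rate} $\delta_\mu$. It is an isomorphism invariant. Bounding it from below takes one good sequence of times, while bounding it from above requires control of all times, and few exact values are known. Donoso, Maass and Radi\'c \cite{DMR} computed the rate for several substitution subshifts, and Radi\'c \cite{Radic} showed that the rates of substitution subshifts are dense in $[0,1]$. In the introduction of \cite{Radic} he asks for the set of rates in other classes, naming weakly mixing systems, rank-one systems and interval exchange transformations.

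Almost every interval exchange is rigid by a theorem of Veech \cite{Veech}, so its rate is $1$. Non-rigid interval exchanges exist \cite{FHZ,Robertson}, and the step roof functions that we use were studied, for special flows, by Fr\k{a}czek, Lema\'nczyk and Lesigne \cite{FLL}. These works do not determine which rates occur. We show that all positive values do, and we find the number of intervals needed up to a logarithm.

\begin{theorem}\label{main}
There is a constant $C$ such that every $\delta\in(0,1]$ is the partial rigidity rate of a minimal, uniquely ergodic and weakly mixing interval exchange transformation with at most $C\delta^{-1/2}\log(2/\delta)$ intervals.

In particular, the set of partial rigidity rates of ergodic interval exchange transformations is $(0,1]$.
\end{theorem}

Let $\mathcal R_d$ be the set of rates of ergodic invariant measures of exchanges of at most $d$ intervals. Theorem \ref{main} and Katok's argument (Proposition \ref{prop Katok}) give a constant $C'$ such that, for all $d\geq2$,
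\[
\Big[\,C'\,\frac{\log^2 d}{d^{2}},\,1\Big]\ \subset\ \mathcal R_d\ \subset\ \Big[\,\frac1{(d+2)^{2}},\,1\Big].
\]
Thus the exponent $2$ cannot be improved. Moreover, with the number of intervals fixed and large, the rates fill a whole interval ending at $1$, much as the Lagrange spectrum contains Hall's ray \cite{Hall}. Since mixing systems have rate $0$, the theorem also shows that the rates of weakly mixing systems form the whole of $[0,1]$.

Our examples are towers over the golden rotation whose height is a step function. The discontinuities of the height form a finite configuration of points on a two-dimensional torus, and renormalization moves this configuration by a hyperbolic automorphism. In Section \ref{section bounds} we bound the rate from above and from below in terms of the limit points of this orbit (Theorem \ref{thm bounds}). The upper bound is upper semicontinuous and the lower bound is lower semicontinuous. Proposition \ref{prop heights} shows that the two agree on the configurations that we need.

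In Section \ref{section computation} we build an invariant configuration of $O(\varepsilon^{-1}\log\varepsilon^{-1})$ points whose presence keeps the upper bound below $O(\varepsilon^2)$, whatever the other points do. With two copies of it, one copy can control all distant times while the other moves along a continuous path. The intermediate value theorem then gives an orbit with any prescribed rate, and we glue longer and longer pieces of this orbit together. The complete statement is Theorem \ref{thm final}.

\section{Preliminaries and notation}\label{section prelim}

We write $e(x)=e^{2\pi i x}$, and $\|x\|$ is the distance from $x\in\R$ to $\Z$. Rectangles in $\R^2$ have sides parallel to the axes. On $\R^2$ and its quotients we use the supremum distance. The coordinates of $v\in\R^2$ are $v_1,v_2$.

\subsection{Interval exchange transformations}

An \emph{exchange of $d$ intervals} is a bijection $T$ of a half-open interval that is a translation on each of $d$ half-open subintervals forming a partition. We use the following standard fact \cite[Chapter 5]{CFS}. Every half-open subinterval $J$ splits into at most $d+2$ intervals such that, on each of them, the first return time to $J$ is constant and all iterates of $T$ up to that time are translations.

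\begin{lemma}\label{lem invariant}
Let $(X,\mu,T)$ be ergodic and let $(f_k)$ be uniformly bounded measurable functions with $\|f_k\circ T-f_k\|_{L^1}\to0$. Then $\int f_kg\,d\mu-\int f_k\,d\mu\int g\,d\mu\to0$ for every $g\in L^1(\mu)$.
\end{lemma}

\begin{proof}
Every weak$^*$ limit point of $f_k-\int f_k\,d\mu$ is invariant and has integral zero, so it vanishes.
\end{proof}

The next bound is Katok's argument \cite{Katok}. We include the proof to record the constant.

\begin{proposition}\label{prop Katok}
If $\mu$ is an ergodic invariant probability measure for an exchange $T$ of $d$ intervals, then $\delta_\mu\ge(d+2)^{-2}$.
\end{proposition}

\begin{proof}
If $\mu$ has an atom, the system is periodic and $\delta_\mu=1$. Otherwise take a short interval $J$ with $\mu(J)>0$. The first return towers over $J$ cover almost everything, so one of them, with base $I$ and height $h$, satisfies $h\mu(I)\ge 1/(d+2)$. Inducing again on $I$, we find an interval $I'\subset I$ with $\mu(I')\geq\mu(I)/(d+2)$ on which the return time to $I$ is a constant $n\ge h$.

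The set $E=\bigcup_{j<h}T^jI'$ has measure at least $(d+2)^{-2}$, it satisfies $\mu(E\triangle TE)\le2\mu(J)$, and $|T^nx-x|\le|J|$ for $x\in E$. Let $|J|\to0$, so that $\mu(J)\to0$ and $n\to\infty$. Then $\int_E|f\circ T^n-f|\,d\mu\to0$ for continuous $f$, and hence for all $f\in L^1(\mu)$. Taking $f=1_A$ and applying Lemma \ref{lem invariant} to $1_E$ gives \eqref{eq rigid} along a subsequence.
\end{proof}

\subsection{Towers over the golden rotation}

Let $\alpha=(1+\sqrt5)/2$ and identify $[0,1)$ with $\R/\Z$. Given positive integers $w_1,\dots,w_s$, called \emph{weights}, and points $\beta_1,\dots,\beta_s\in[0,1)$, put
\[
r=1+\sum_{i=1}^s w_i1_{[\beta_i,1)},\qquad S_m(x)=\sum_{j=0}^{m-1}r(x+j\alpha),\qquad \bar r=\int_0^1 r.
\]
The associated \emph{tower} is $X=\{(x,j)\in[0,1)\times\Z:0\le j<r(x)\}$, with normalized Lebesgue measure $\mu$ and the map
\[
T(x,j)=\begin{cases}(x,j+1)&\text{if }j+1<r(x),\\ (x+\alpha,0)&\text{otherwise.}\end{cases}
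\]

\begin{lemma}\label{lem tower}
Whatever the weights, $T$ is a minimal and uniquely ergodic exchange of at most $3s+6$ intervals.
\end{lemma}

\begin{proof}
Cut $[0,1)$ into at most $s+2$ intervals $I$ on which $r$ is constant and the rotation is a translation. On the real line, lay out first the base $[0,1)\times\{0\}$ and then, for each $I$, the levels $I\times\{1\},I\times\{2\},\dots$ consecutively. Then $T$ is a translation on $I\times\{0\}$, on the top level over $I$, and on the union of the levels in between. Minimality and unique ergodicity are inherited from the rotation, which is the first return map to the base.
\end{proof}

\subsection{The golden lattice}

Write $\bar\xi$ for the Galois conjugate of $\xi\in\Z[\alpha]$. Set $\lambda=\alpha^2$ and
\[
\Lambda=\{(\xi,\bar\xi/\sqrt5):\xi\in\Z[\alpha]\},\qquad\T=\R^2/\Lambda,\qquad D=\operatorname{diag}(\lambda,\lambda^{-1}).
\]
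The lattice $\Lambda$ has covolume $1$ and $D\Lambda=\Lambda$. So $D$ is a hyperbolic automorphism of $\T$, and it acts coordinatewise on $\T^s$. We write $v^0=(1,1/\sqrt5)\in\Lambda$ and use the following facts.

\begin{enumerate}
\item[(L1)] We have $|v_1v_2|\ge1/\sqrt5$ for $v\in\Lambda\setminus\{0\}$. Hence a rectangle of area less than $1/\sqrt5$ contains at most one point of any coset of $\Lambda$, and a rectangle of area $a$ contains at most $3a+1$. Since $\Lambda$ has no nonzero horizontal vector, the horizontal flow on $\T$ is ergodic.
\item[(L2)] There is $C_0$ such that every open rectangle of area at least $C_0$ meets $\Lambda$. Indeed, a power of $D$ makes its aspect ratio bounded.
\item[(L3)] If $z\in\T$ and $D^{-t}z\to0$ as $t\to+\infty$, then $z$ lies on the unstable manifold of $0$, which is the horizontal line through $0$. The \emph{homoclinic points} $u=(v_1,0)\equiv-(0,v_2)$, for $v\in\Lambda$, are dense in $\T$, and each satisfies $\operatorname{dist}(D^tu,0)=O(\lambda^{-|t|})$.
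\item[(L4)] The fixed points of $D^{2j}$ are $O(\lambda^{-j})$-dense in $\T$. Indeed, they are the solutions of $(D^j-D^{-j})z\in\Lambda$, and $D^j-D^{-j}=(\lambda^j-\lambda^{-j})\operatorname{diag}(1,-1)$.
\item[(L5)] The vectors $\zeta=(-1/\sqrt5,1)$ and $D^{-1}\zeta$ form a basis of the dual lattice of $\Lambda$. This is because $1,\lambda$ is a basis of $\Z[\alpha]$.
\end{enumerate}

Finally, let $U(x,y)=(x,y-x/\sqrt5)$ and $U_t=D^tUD^{-t}$. Then
\begin{equation}\label{eq U}
U\Lambda=\{(k-j\alpha,j):j,k\in\Z\},\qquad U_t\to\mathrm{Id}\quad\text{as }t\to+\infty.
\end{equation}

\section{Marked tori and bounds for the partial rigidity rate}\label{section bounds}

Throughout this section the weights $w_1,\dots,w_s$ are fixed.

\subsection{Two invariants of a marked torus}

A \emph{marked torus} is a pair $(\Gamma,\bb)$, where $\Gamma\subset\R^2$ is a lattice of covolume $1$ and $\bb=(b_1,\dots,b_s)\in(\R^2/\Gamma)^s$. For a bounded set $R\subset\R^2$, let $N_z(R)$ be the number of points of $z+\Gamma$ in $R$. For $p\in\R^2/\Gamma$, $h\ge0$ and $y>0$, define
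\[
\Delta_y(p,h)=\sum_{i=1}^sw_i\big(N_{b_i}(R)-N_0(R)\big),\qquad R=p+(0,h]\times[0,y).
\]
This is a cocycle over the horizontal flow, that is, $\Delta_y(p,h+h')=\Delta_y(p,h)+\Delta_y(p+(h,0),h')$.

For an integer-valued step function $f$ on an interval $J$, let
\[
\conc(f,J)=\max_{k\in\Z}\frac{\Leb\{h\in J:f(h)=k\}}{|J|}.
\]
Our first invariant is the \emph{concentration}
\[
c_L(\Gamma,\bb,y)=\int_{\R^2/\Gamma}\conc\big(\Delta_y(p,\cdot),[0,L]\big)\,dp,\qquad c(\Gamma,\bb,y)=\inf_{L>0}c_L(\Gamma,\bb,y).
\]
By the cocycle identity, $Lc_L$ is subadditive in $L$. Therefore $c_{2L}\le c_L$ and $c_L\to c$ as $L\to\infty$.

For the second invariant, fix $v\in\Gamma$ with $v_2>0$. Let $\ell_p$ be the closed curve in $\R^2/\Gamma$ that runs vertically from $p$ to $p+(0,v_2)$ and then horizontally to $p+v$. Let $\gamma_i$ be the projection of a straight segment from $0$ to a lift of $b_i$. For almost every $p$, the sum of algebraic intersection numbers
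\[
\psi_v(p)=\sum_{i=1}^s w_i\,\langle\ell_p,\gamma_i\rangle
\]
is defined, and $\psi_v$ is bounded. We fix the sign so that $\langle\partial R,\gamma_i\rangle=N_{b_i}(R)-N_0(R)$ for a rectangle $R$ with counterclockwise boundary. Changing the lift of $b_i$ changes $\gamma_i$, in homology, by a closed curve, and so it changes $\psi_v$ by a constant. Hence the \emph{return mass}
\[
a(\Gamma,\bb,v)=\max_{k\in\Z}\Leb\{p:\psi_v(p)=k\}
\]
is well defined.

In the torus, the bottom side of $R=p+[0,h]\times[0,v_2]$ coincides with its translate by $v$. Thus $\ell_{p+(h,0)}-\ell_p=\partial R$ as $1$-chains, and for each $h\geq0$
\begin{equation}\label{eq coboundary}
\Delta_{v_2}(p,h)=\psi_v(p+(h,0))-\psi_v(p)\qquad\text{for almost every }p.
\end{equation}
When $\Gamma=\Lambda$ we omit it from the notation.

\begin{example*}
If $\bb=0$, then $\Delta_y$ and $\psi_v$ vanish, so $c(0,y)=a(0,v)=1$.
\end{example*}

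\begin{lemma}\label{lem basic}
\begin{enumerate}
\item[(i)] Suppose that $g_k\to\mathrm{Id}$ in $\mathrm{SL}_2(\R)$, that $\bb_k\to\bb$ in $\T^s$ and that $y_k\to y>0$. Then
\[
c_L(g_k\Lambda,g_k\bb_k,y_k)\to c_L(\bb,y),\qquad a(g_k\Lambda,g_k\bb_k,g_kv)\to a(\bb,v).
\]
For each $h$, the distribution of $\Delta_{y_k}(\cdot,h)$ on $(g_k\Lambda,g_k\bb_k)$ converges to that of $\Delta_y(\cdot,h)$ on $(\Lambda,\bb)$.
\item[(ii)] The function $c(\bb,y)$ is upper semicontinuous, and $c(D\bb,y/\lambda)=c(\bb,y)$.
\item[(iii)] If $v\in\Lambda$ and $v_2>0$, then $c(\bb,v_2)=a(\bb,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the tori by means of $g_k$ and fix $h$. For almost every $p$, the boundary of the limiting rectangle avoids $0$ and the $b_i$, so $\Delta_{y_k}(p,h)$ is eventually equal to $\Delta_y(p,h)$. In the same way, choosing convergent lifts, $\psi_v(p)$ is eventually equal to its limiting value for almost every $p$. Since $|\conc(f,J)-\conc(f',J)|\le\Leb\{f\ne f'\}/|J|$, dominated convergence gives (i).

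Part (ii) follows from (i) and the identity $c_{\lambda L}(D\bb,y/\lambda)=c_L(\bb,y)$. Part (iii) follows from \eqref{eq coboundary} and the ergodic theorem for the horizontal flow, applied to the finitely many level sets of $\psi_v$.
\end{proof}

\subsection{Renormalization}

To the tower defined by $\beta_1,\dots,\beta_s$ we attach the configuration $\bb\in\T^s$ given by $b_i=(\beta_i,\beta_i/\sqrt5)$. We denote by $\omega(\bb)$ the set of limit points of $D^t\bb$ as $t\to+\infty$.

Every point of $\T$ can be moved vertically to one of the form $(\beta,\beta/\sqrt5)$ with $\beta\in[0,1)$, and $D$ contracts vertical vectors. Hence, for every $\bb'\in\T^s$, there is a tower with $\omega(\bb)=\omega(\bb')$.

\begin{lemma}\label{lem dictionary}
Let $m\ge1$ and $t\ge0$ be integers and consider the marked torus $(U_t\Lambda,U_tD^t\bb)$.
\begin{enumerate}
\item[(i)] For $x$ uniform in $[0,1)$, the random function $h\mapsto S_m(x+\lambda^{-t}h)-S_m(x)$ has the same distribution as $h\mapsto\Delta_{\lambda^{-t}m}(p,h)$ for $p$ uniform in the torus.
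\item[(ii)] If $v\in\Lambda$, $v_2>0$ and $m$ is the second coordinate of $UD^{-t}v$, then $\|m\alpha\|\le\lambda^{-t}|v_1|$ and
\[
\max_{n}\Leb\{x:S_m(x)=n\}=a(U_t\Lambda,U_tD^t\bb,U_tv).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The map $D^t$ carries $(U\Lambda,U\bb)$ to $(U_t\Lambda,U_tD^t\bb)$ and preserves area and both coordinate directions. So it suffices to compute in $(U\Lambda,U\bb)$. There the marked points are $(\beta_i,0)$, and $[0,1)\times(-1,0]$ is a fundamental domain. Let $p=(x,x')$ with $-1<x'<0$.

The function $S_m$ jumps by $w_i$ at the points $\beta_i+k-j\alpha$ and by $-\sum_iw_i$ at the points $k-j\alpha$, where $k\in\Z$ and $0\le j<m$. By \eqref{eq U}, this says that $S_m(x+h)-S_m(x)=\Delta_m(p,h)$, which gives (i).

For (ii), the vector $UD^{-t}v$ has the form $(k-m\alpha,m)$ and its first coordinate is $\lambda^{-t}v_1$. Take for $\gamma_i$ the horizontal segment from $0$ to $(\beta_i,0)$. Only the vertical part of $\ell_p$ meets it, so for almost every $p$
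\[
\psi_{UD^{-t}v}(p)=-\sum_i w_i\sum_{j=0}^{m-1}1_{[0,\beta_i)}(x+j\alpha)=S_m(x)-m\Big(1+\sum_iw_i\Big).\qedhere
\]
\end{proof}

Put $Y=[1/10,3/10]$. Since $\lambda<3$, every positive number can be brought into $Y$ by a power of $\lambda$.

\begin{theorem}\label{thm bounds}
For every tower,
\[
\sup_{\bB\in\omega(\bb)}\ \sup_{v\in\Lambda,\ v_2>0}a(\bB,v)\ \le\ \delta_\mu\ \le\ \max_{\bB\in\omega(\bb),\ y\in Y}c(\bB,y).
\]
\end{theorem}

\begin{proof}
\emph{Lower bound.} Let $D^{t_k}\bb\to\bB$ with $t_k\to\infty$, and let $m_k$ be the second coordinate of $UD^{-t_k}v$. Then $m_k\to\infty$ and $\|m_k\alpha\|\to0$. By Lemmas \ref{lem basic} and \ref{lem dictionary}, there are integers $n_k\ge m_k$ such that the sets $E_k=\{S_{m_k}=n_k\}$ satisfy $\Leb(E_k)\to a(\bB,v)$. Passing to a subsequence, we assume that $(n_k)$ is increasing. The identity
\begin{equation}\label{eq shift}
S_m(x+\alpha)-S_m(x)=r(x+m\alpha)-r(x)
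\end{equation}
shows that $\Leb(E_k\triangle(E_k+\alpha))\to0$.

If $x\in E_k$ and both $(x,j)$ and $(x+m_k\alpha,j)$ belong to $X$, then $T^{n_k}(x,j)=(x+m_k\alpha,j)$. Translation is continuous in $L^1$, so for measurable $A\subset X$
\[
\mu(A\cap T^{-n_k}A)\ge\mu\{(x,j)\in A:x\in E_k\}-o(1).
\]
By Lemma \ref{lem invariant} for the rotation, the right side tends to $a(\bB,v)\mu(A)$.

\emph{Upper bound.} Suppose that $\delta$ and $(n_k)$ satisfy \eqref{eq rigid}, and fix $L>0$. For large $n$ put $m_0=\lfloor n/\bar r\rfloor$ and choose $t$ with $\lambda^{-t}m_0\in Y$. Define
\[
\ell=\lambda^{-t}L,\qquad J_x=[x,x+\ell],\qquad f_n(x)=\conc(S_{m_0},J_x).
\]
The proof of Lemma \ref{lem dictionary} expresses the increments of $S_{m_0}$ on $J_x$ by counting points of cosets of $U_t\Lambda$ in rectangles of bounded size. So the oscillation of $S_{m_0}$ on $J_x$ is bounded by a constant $M\geq1$ independent of $x$ and $n$. Choose $\kappa>0$ with $\|j\alpha\|\ge2\kappa$ for $1\le j\le M$, and let
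\[
E_n=\{x:\ S_m(x)=n\text{ for some }m\text{ with }\|m\alpha\|<\kappa\}.
\]
Partition $X$ into finitely many intervals of length less than $\kappa$, each contained in one level. If $(x,j)$ and $T^n(x,j)$ lie in the same element of the partition, then $x\in E_n$. Summing \eqref{eq rigid} over the partition, we obtain
\begin{equation}\label{eq En}
\delta\le\liminf_{k\to\infty}\frac1{\bar r}\int_{E_{n_k}}r.
\end{equation}

We have $S_m/m\to\bar r$ uniformly. So the integers $m$ for which $S_m$ takes the value $n$ lie in an interval $I_n$ around $m_0$ of length $o(m_0)$. Call $x$ \emph{regular} if $S_m-S_{m_0}$ is constant on $J_x$ for all $m\in I_n$. Together these differences have $o(m_0)$ discontinuities, and $\ell=O(1/m_0)$. Hence the points that are not regular have measure $o(1)$.

Let $x$ be regular and let $x',x''\in E_n\cap J_x$, with corresponding integers $m'\le m''$. Since $r\ge1$,
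\[
m''-m'\le S_{m''}(x'')-S_{m'}(x'')=S_{m'}(x')-S_{m'}(x'')=S_{m_0}(x')-S_{m_0}(x'')\le M.
\]
As $\|(m''-m')\alpha\|<2\kappa$, this forces $m'=m''$, and then $S_{m_0}(x')=S_{m_0}(x'')$. Therefore $\Leb(E_n\cap J_x)\le\ell f_n(x)$. Because $r$ is a step function, it follows that
\[
\int_{E_n}r=\int r(x)\,\frac{\Leb(E_n\cap J_x)}{\ell}\,dx+o(1)\le\int rf_n+o(1).
\]
By \eqref{eq shift}, $f_n(x+\alpha)=f_n(x)$ unless $J_x$ or $J_x+m_0\alpha$ contains a discontinuity of $r$. Lemmas \ref{lem invariant} and \ref{lem dictionary} then give
\[
\frac1{\bar r}\int rf_n=\int f_n+o(1)=c_L(U_t\Lambda,U_tD^t\bb,\lambda^{-t}m_0)+o(1).
\]
By \eqref{eq En}, compactness and Lemma \ref{lem basic}(i), there is $(\bB,y)\in\omega(\bb)\times Y$ with $c_L(\bB,y)\ge\delta$.

Now let $L$ run through the powers of $2$. The sets of such pairs are nonempty, compact and decreasing, and any point of their intersection satisfies $c(\bB,y)\ge\delta$.
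\end{proof}

\begin{lemma}\label{lem wm}
Suppose that $w_s=1$ and that $\omega(\bb)$ contains a configuration $\bB$ such that the vertical line through $B_s$ in $\T$ contains none of $0,B_1,\dots,B_{s-1}$. Then the tower is weakly mixing.
\end{lemma}

\begin{proof}
Put $y=1/\sqrt5$. A sufficiently thin rectangle of height $y$ around a lift of $B_s$ contains no other lift of $0,B_1,\dots,B_s$. Hence, for some $h>0$, the function $\Delta_y(\cdot,h)$ of $(\Lambda,\bB)$ equals $1$ on a set of positive measure.

Let $D^{t_k}\bb\to\bB$ and let $m_k$ be the second coordinate of $UD^{-t_k}v^0$, so that $\lambda^{-t_k}m_k\to y$. By Lemmas \ref{lem basic} and \ref{lem dictionary},
\begin{equation}\label{eq one}
S_{m_k}(x+\lambda^{-t_k}h)-S_{m_k}(x)=1
\end{equation}
on a set whose measure stays bounded away from zero.

Suppose that $F\circ T=e(\theta)F$ with $|F|=1$. Then $f=F(\cdot,0)$ satisfies $f(x+m\alpha)=e(\theta S_m(x))f(x)$. Since $\|m_k\alpha\|\to0$, we get $e(\theta S_{m_k})\to1$ in measure. Together with \eqref{eq one}, this gives $e(\theta)=1$. The tower is ergodic, so it is weakly mixing.
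\end{proof}

\subsection{Comparison of the two bounds}

By Lemma \ref{lem basic}(iii), the two invariants agree when $y$ is the height of a lattice vector. The next proposition rules out all other heights. The first step of its proof is a version of the coboundary criterion of Moore and Schmidt \cite{MS}, and the last step is Pisot's characterization of the numbers $y$ with $\|\lambda^ty\|\to0$.

\begin{proposition}\label{prop heights}
Let $G=\{e_1,\dots,e_n\}\neq\{0\}$ be a finite $D$-invariant subset of $\T$, with $n\le s$. Suppose that $\bB\in\T^s$ satisfies $D^{-t}(B_i-e_i)\to0$ as $t\to+\infty$ for all $i\le n$. If $c(\bB,y)>0$, then $y=v_2$ for some $v\in\Lambda$. Consequently,
\[
\sup_{y>0}c(\bB,y)=\sup_{v\in\Lambda,\ v_2>0}a(\bB,v).
\]
\end{proposition}

\begin{proof}
Write $\Delta=\Delta_y$ and extend it to $h<0$ by the cocycle identity. The flow $(p,k)\mapsto(p+(h,0),k+\Delta(p,h))$ on $\T\times\Z$ induces a unitary group $(V_h)$ on $L^2(\T\times\Z)$. For $F_0=1_{\T\times\{0\}}$, the Cauchy--Schwarz inequality gives
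\[
c_L(\bB,y)^2\le\frac1{L^2}\int_0^L\!\!\int_0^L\Leb\{p:\Delta(p,h)=\Delta(p,h')\}\,dh\,dh'=\Big\|\frac1L\int_0^LV_hF_0\,dh\Big\|^2.
\]
By the mean ergodic theorem, there is a nonzero invariant function $F\in L^2(\T\times\Z)$. The norm of $F(p,\cdot)$ in $\ell^2(\Z)$ is invariant under the horizontal flow, so it is almost everywhere equal to a positive constant. Let $\psi(p)$ be the least $k$ at which $|F(p,k)|$ is maximal. Then, for each $h$,
\[
\Delta(p,h)=\psi(p+(h,0))-\psi(p)\qquad\text{for almost every }p.
\]
Since $D^tv^0\in\Lambda$, the point $(\lambda^t,0)$ tends to $0$ in $\T$ as $t\to+\infty$. Hence $\Delta(\cdot,\lambda^t)\to0$ in measure.

These functions are also uniformly bounded. Indeed, $UD^{-t}$ maps a rectangle of width $\lambda^t$ and height $y$ to a parallelogram of width $1$, with vertical sides of length $\lambda^ty$ and with the other two sides of slope $-1/\sqrt5$. By \eqref{eq U}, this parallelogram contains $\lambda^ty+O(1)$ points of any coset of $U\Lambda$. Therefore $\Delta(\cdot,\lambda^t)\to0$ in $L^1(\T)$.

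The Fourier coefficient of $\Delta(\cdot,h)$ at a nonzero dual vector $\xi$ is
\[
\Big(\sum_{i=1}^sw_i\big(e(-\xi\cdot B_i)-1\big)\Big)\,\frac{(e(\xi_1h)-1)(e(\xi_2y)-1)}{(2\pi i)^2\,\xi_1\xi_2}.
\]
Take $h=\lambda^t$ and $\xi=D^{-t}\zeta$. Then $\xi_1\xi_2=\xi_1h=-1/\sqrt5$ and $\xi_2y=\lambda^ty$. Since the weights are positive integers, the modulus of the first factor is at least
\[
\sum_{i\le n}\big(1-\cos(2\pi\,\zeta\cdot D^{-t}B_i)\big)\ \longrightarrow\ \sum_{z\in G}\big(1-\cos(2\pi\,\zeta\cdot z)\big).
\]
This limit is positive. Otherwise $\zeta$, and by invariance also $D^{-1}\zeta$, would take integer values on $G$, and (L5) would give $G=\{0\}$.

It follows that $\|\lambda^ty\|\to0$. The values of $\zeta$ and $D^{-1}\zeta$ at $D^{-t}(0,y)$ are $\lambda^ty$ and $\lambda^{t+1}y$, so $D^{-t}(0,y)\to0$ in $\T$ by (L5). By (L3), the point $(0,y)$ is congruent modulo $\Lambda$ to a horizontal vector, that is, $y=v_2$ for some $v\in\Lambda$. The last assertion follows from Lemma \ref{lem basic}(iii).
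\end{proof}

\section{Computation of the partial rigidity rates}\label{section computation}

\subsection{Configurations with small concentration}

We first construct marked points that allow the position of $p+(h,0)$ in $\T$ to be read from $\Delta_y(p,h)$, up to an error $\varepsilon$ in both coordinates. This two-dimensional resolution is the source of the exponent $2$.

\begin{proposition}\label{prop guard}
There is an absolute constant $C_1$ with the following property. For every $\varepsilon\in(0,1/10]$ there is a finite $D$-invariant set $G\subset\T$, with $G\ne\{0\}$ and $|G|\le C_1\varepsilon^{-1}\log\varepsilon^{-1}$, such that the following holds. Let $L=1/\varepsilon$, let $s\geq|G|$, and take the weights $w_i=K^{s-i}$, where $K=\lceil L\rceil+2$. If every point of $G$ is a coordinate of $\bB\in\T^s$, then
\[
c_L(\bB,y)\le C_1\varepsilon^2\qquad\text{for all }y\in Y.
\]
\end{proposition}

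\begin{proof}
All implied constants in this proof are absolute. By (L2), there is a positive integer $q$ with $q^2=O(1/\varepsilon)$ such that $q^{-1}\Lambda$ meets every open rectangle of area at least $\varepsilon/10$. Put $Z_0=q^{-1}\Lambda/\Lambda$. For $z\in Z_0$ let $z'=z+(1/10,0)$, and let $Z$ be the set of all the points $z$ and $z'$.

By (L4), there is $P=O(\log\varepsilon^{-1})$ such that each $z\in Z$ is within $\varepsilon^4$ of a fixed point $\hat z$ of $D^P$. Let $G$ be the union of the $D$-orbits of the points $\hat z$. Then $|G|\le2q^2P$, and $G$ has at least two points.

Fix $y\in Y$ and write $R_h=p+(0,h]\times[0,y)$. Call $h\in[0,L]$ \emph{good for $p$} if $N_{\hat z}(R_h)=N_z(R_h)$ for all $z\in Z$. If $h$ is not good, some lift of a point of $Z$ is within $\varepsilon^4$ of $\partial R_h$. For fixed $h$, this happens on a set of $p$ of measure $O(|Z|L\varepsilon^4)=O(\varepsilon^2)$. So, on average over $p$, the values of $h$ that are not good occupy a proportion $O(\varepsilon^2)$ of $[0,L]$.

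Suppose that $h'<h$ are good and that $\Delta_y(p,h)=\Delta_y(p,h')$. We claim that
\begin{equation}\label{eq close}
\operatorname{dist}\big((h-h',0),\Lambda\big)\le\varepsilon.
\end{equation}
By (L1), the integers $k_i=N_{B_i}(R_h\setminus R_{h'})-N_0(R_h\setminus R_{h'})$ satisfy $|k_i|\le L+1<K$. Since $\sum_iK^{s-i}k_i=0$, they all vanish. Thus the difference between the counts of any two points of $G$ is the same in $R_h$ as in $R_{h'}$. By goodness, the same holds for the difference $N_{z'}-N_z$, for every $z\in Z_0$. With $Q=(-1/10,0]\times[0,y)$, we have
\[
N_{z'}(R_h)-N_z(R_h)=N_z(p+Q)-N_z(p+(h,0)+Q).
\]
Hence the rectangles $Q_1=p+(h,0)+Q$ and $Q_2=p+(h',0)+Q$ meet the same cosets $z+\Lambda$ with $z\in Z_0$.

The rectangle $Q_1$ meets at least one such coset. After translating $Q_2$ by an element of $\Lambda$, we may therefore assume that $Q_1$ and $Q_2$ intersect. Their union then lies in a rectangle of area at most $3/25<1/\sqrt5$. By (L1), they contain exactly the same points of $q^{-1}\Lambda$. If their positions differed by more than $\varepsilon$ in one coordinate, then $Q_1\setminus Q_2$ would contain an open rectangle of area $\varepsilon/10$, and so a point of $q^{-1}\Lambda$. This proves \eqref{eq close}.

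By (L1), the rectangle $[-L-\varepsilon,L+\varepsilon]\times[-\varepsilon,\varepsilon]$ contains $O(1)$ points of $\Lambda$. So \eqref{eq close} shows that the good $h$ in any one level set of $\Delta_y(p,\cdot)$ have measure $O(\varepsilon)$. This is a proportion $O(\varepsilon^2)$ of $[0,L]$, and the proposition follows.
\end{proof}

\subsection{Configurations with prescribed concentration}

Fix $\delta\in(0,1)$ and put
\[
\varepsilon=\min\{1/10,\ \sqrt{\delta/(3C_1)}\},\qquad\delta_0=C_1\varepsilon^2,
\]
so that $2\delta_0<\delta$. Take $G$, $L$ and $K$ from Proposition \ref{prop guard}. Let $n=|G|$, and let $\be\in\T^n$ be an enumeration of $G$. From now on $s=2n$ and $w_i=K^{s-i}$, and we write configurations as pairs in $\T^n\times\T^n$. Define
\[
\mathcal C(\bB)=\sup_{y>0}c(\bB,y)=\sup_{t\in\Z}\ \max_{y\in Y}\ c(D^t\bB,y),
\]
where the equality is Lemma \ref{lem basic}(ii). Since $G$ is invariant, Proposition \ref{prop guard} gives
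\begin{equation}\label{eq low}
\mathcal C(\bB)\le\delta_0\qquad\text{if one of the two halves of }\bB\text{ enumerates }G.
\end{equation}

\begin{proposition}\label{prop ivt}
There are a tuple $\bu\in\T^n$ of homoclinic points and a point $\mathbf z\in\T^n$ such that $\bB=(\be+\bu,\mathbf z)$ satisfies
\[
\mathcal C(\bB)=\sup_{v\in\Lambda,\ v_2>0}a(\bB,v)=\delta.
\]
\end{proposition}

\begin{proof}
The function $a(\cdot,v^0)$ is continuous and equals $1$ at $0$, and homoclinic points are dense. So we can choose $\bu$ with $a((\be+\bu,0),v^0)>\delta$. Let $(\mathbf z_\tau)_{\tau\in[0,1]}$ be a continuous path in $\T^n$ from $\be$ to $0$, and put
\[
\bB_\tau=(\be+\bu,\mathbf z_\tau),\qquad\Phi(\tau)=\max\{2\delta_0,\ \mathcal C(\bB_\tau)\}.
\]
Then $\Phi(0)=2\delta_0$ by \eqref{eq low}, and $\Phi(1)>\delta$ by Lemma \ref{lem basic}(iii). We show that $\Phi$ is continuous.

Proposition \ref{prop heights} applies to every $\bB_\tau$ and gives $\mathcal C(\bB_\tau)=\sup_va(\bB_\tau,v)$. This is a supremum of continuous functions of $\tau$, so $\Phi$ is lower semicontinuous.

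On the other hand, as $|t|\to\infty$, the distance between the first half of $D^t\bB_\tau$ and $D^t\be$ tends to zero, and this distance does not depend on $\tau$. The function $c_L$ is uniformly continuous on $\T^s\times Y$. By Proposition \ref{prop guard}, there is therefore $t_0$ such that
\[
c(D^t\bB_\tau,y)\le c_L(D^t\bB_\tau,y)\le2\delta_0\qquad\text{for all }|t|>t_0,\ \tau\in[0,1],\ y\in Y.
\]
Consequently
\[
\Phi(\tau)=\max\Big\{2\delta_0,\ \max_{|t|\le t_0}\ \max_{y\in Y}\ c(D^t\bB_\tau,y)\Big\}.
\]
This is upper semicontinuous, by Lemma \ref{lem basic}(ii) and compactness of $Y$.

By the intermediate value theorem, $\Phi(\tau)=\delta$ for some $\tau$. Since $\delta>2\delta_0$, we may take $\mathbf z=\mathbf z_\tau$.
\end{proof}

\subsection{Interval exchanges with prescribed rate}

It remains to find a tower whose renormalizations accumulate on $\bB$ and on nothing with larger concentration. We glue pieces of the orbit of $\bB$ by adding translates of a homoclinic point, a standard device for algebraic actions \cite{LS}. The following result contains Theorem \ref{main}.

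\begin{theorem}\label{thm final}
For every $\delta\in(0,1]$ there is a weakly mixing tower over the golden rotation with $s=O(\delta^{-1/2}\log(2/\delta))$ and $\delta_\mu=\delta$. It is a minimal and uniquely ergodic exchange of at most $3s+6$ intervals.
\end{theorem}

\begin{proof}
The last sentence is Lemma \ref{lem tower}. For $\delta=1$, take $s=1$, $w_1=1$ and a tower with $\omega(\bb)=\T$, which exists because $D$ has a dense forward orbit. Then $\delta_\mu\geq a(0,v^0)=1$ by Theorem \ref{thm bounds}, and Lemma \ref{lem wm} gives weak mixing.

Now let $\delta<1$ and keep the notation of Proposition \ref{prop ivt}. We have
\[
s=2|G|=O(\varepsilon^{-1}\log\varepsilon^{-1})=O(\delta^{-1/2}\log(2/\delta)).
\]
Choose $P\geq1$ such that $D^P\be=\be$. The automorphism $D^P$ of $\T^n$ is mixing, so some $\bb''\in\T^n$ has a dense forward orbit under it. Choose positive multiples $t_1<t_2<\cdots$ of $P$ such that $t_{k+1}-t_k\to\infty$ and $D^{t_k}\bb''\to\mathbf z$. Put
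\[
\bb'=\be+\sum_{k\ge1}D^{-t_k}\bu,
\]
where the series converges by (L3). Take a tower with $\omega(\bb)=\omega(\bb',\bb'')$.

We describe this limit set using (L3) and the formula
\[
D^t\bb'=D^t\be+\sum_{k\geq1}D^{t-t_k}\bu.
\]
If $t=t_k+j$ with $j$ fixed and $k\to\infty$, then $D^t(\bb',\bb'')\to D^j\bB$. If $t\to+\infty$ and the distance from $t$ to $\{t_k:k\geq1\}$ tends to infinity, then $D^t\bb'-D^t\be\to0$. Every sequence of times tending to $+\infty$ has a subsequence of one of these two kinds. Thus $\bB\in\omega(\bb)$, and every element of $\omega(\bb)$ either lies in the orbit of $\bB$ or has a first half that enumerates $G$.

On elements of the first type $\mathcal C$ equals $\delta$, and on elements of the second type it is at most $\delta_0$ by \eqref{eq low}. Theorem \ref{thm bounds} and Proposition \ref{prop ivt} now give
\[
\delta=\sup_va(\bB,v)\le\delta_\mu\le\sup_{\bB'\in\omega(\bb)}\mathcal C(\bB')=\delta.
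\]

Finally, the first halves of the elements of $\omega(\bb)$ form a countable set. Every point of $\T^n$ occurs as a second half, because the forward orbit of $\bb''$ is dense. Choose a second half whose last coordinate is not on the vertical line through $0$, through any of its other coordinates, or through any coordinate of one of the countably many first halves. Since $w_s=1$, Lemma \ref{lem wm} shows that the tower is weakly mixing.
\end{proof}

\begin{remark*}
The logarithm enters only through the period $P$ in Proposition \ref{prop guard}. The pairs $z,z'$ must be almost exactly horizontal, and we pay for a whole periodic orbit in order to have such pairs at every step of the renormalization. We do not know whether $\inf\mathcal R_d$ is of order exactly $d^{-2}$.

The argument also says nothing about a small number of intervals, and it would be interesting to describe $\mathcal R_3$. The part of the question in \cite{Radic} concerning rank-one systems is not addressed here.
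\end{remark*}

\end{document}
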